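\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{openProblem}[theorem]{Open Problem}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gs}{gs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\lmax}{\lambda_{\max}}

\begin{document}

\title{Sharp Bounds for Gaussian States of\\ Sparse Fermionic Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A fermionic Hamiltonian is $k$-sparse if every Majorana operator occurs in at most $k$ of its terms. For traceless $k$-sparse two-body Hamiltonians, Gaussian states are known to achieve a fraction $1/(4k+1)$ of the largest eigenvalue. We prove that the best possible fraction is $\Theta(1/\sqrt{k})$, and that a state attaining this order can be found in randomized polynomial time. The proof splits the four-point correlations of an arbitrary state into a Gaussian part and a part which is square-summable at every Majorana operator. Along the way we obtain the ratio $\Omega(1/(qk))$ for Hamiltonians whose terms have size at most $q$, answering a question of Hothem, Parekh and Thompson. We also give a non-random family whose Gaussian ratio tends to zero, as requested by Herasymenko, Stroeks, Helsen and Terhal.
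\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, $c_1,\dots,c_N$ are the Majorana operators of a system of $n=N/2$ fermionic modes. They are Hermitian matrices of order $2^n$ with $c_ic_j+c_jc_i=2\delta_{ij}I$. For a set $S=\{s_1<\dots<s_{2t}\}\subseteq[N]$ we put $C_S=\ii^{\,t}c_{s_1}\cdots c_{s_{2t}}$, which is Hermitian and squares to $I$. By a {\em Hamiltonian} we mean a traceless operator
\[
H=\sum_{S\in\cE}h_SC_S ,
\]
where $\cE$ is a non-empty family of non-empty sets of even size, called {\em terms}, and the $h_S$ are non-zero reals. We write $w(H)=\sum_{S\in\cE}|h_S|$. We call $H$ {\em $q$-local} if every term has size at most $q$, and {\em $k$-sparse} if every $i\in[N]$ lies in at most $k$ terms. The $4$-local Hamiltonians, also called {\em two-body} Hamiltonians, are those arising in electronic structure and in the Hubbard model.

The standard mean-field approximation to the largest eigenvalue $\lmax(H)$ optimizes over {\em Gaussian states}. Let $\cM$ be the set of real antisymmetric $N\times N$ matrices $M$ with operator norm $\|M\|\le1$. Gaussian states $\rho_M$ are in one-to-one correspondence with the matrices $M\in\cM$. They satisfy Wick's formula $\Tr(\rho_MC_S)=\Pf(M_S)$, where $M_S$ is the principal submatrix indexed by $S$ \cite{Bravyi05}. We set
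\[
H(M)=\sum_{S\in\cE}h_S\Pf(M_S),\qquad \gs(H)=\max_{M\in\cM}H(M),
\]
and call $\gs(H)/\lmax(H)$ the {\em Gaussian ratio} of $H$. The maximum is attained by a pure state, since every Gaussian state is a mixture of pure Gaussian states.

We are aware of three general lower bounds on this ratio for two-body Hamiltonians. (a)~Bravyi, Gosset, K\"onig and Temme \cite{BGKT19} proved that it is $\Omega(1/n)$ and gave an algorithm achieving $\Omega(1/(n\log n))$. (b)~Herasymenko, Stroeks, Helsen and Terhal \cite{HSHT23} obtained $\Omega(1/k^2)$ for $k$-sparse Hamiltonians, and raised the problem of improving their bounds. (c)~Hothem, Parekh and Thompson \cite{HPT23} improved (b) to $1/(4k+1)$. In the other direction, the ratio is $O(1/\sqrt n)$ for the dense SYK model \cite{HTS21,HO22}, and a separation persists for randomly sparsified SYK models \cite{DKKA25}. More recent work treats special classes of interactions \cite{DFS26} or uses non-Gaussian states \cite{Parekh26}. Our main result is that the worst Gaussian ratio of a $k$-sparse two-body Hamiltonian has order exactly $1/\sqrt k$.

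Section~\ref{sec:generic} contains a generic lower bound on $\gs(H)$, obtained from a random family of disjoint terms. In Section~\ref{sec:local} we deduce that $\gs(H)\ge w(H)/(4(q+2)k)$ for every $q$-local $k$-sparse $H$. The previous bound was $\Omega(w(H)/(qk^2))$, and it was asked in \cite{HPT23} whether $k^2$ can be replaced by $k$.

The bounds (b) and (c) are also proved by comparing $\gs(H)$ with $w(H)$, and no such comparison can beat the order $1/k$. In Section~\ref{sec:two} we compare $\gs(H)$ directly with $\lmax(H)$. Theorem~\ref{main} states that $\gs(H)\ge\lmax(H)/(16000\sqrt k)$ for every $k$-sparse two-body Hamiltonian. Theorem~\ref{upper} shows that the ratio can be at most $17/\sqrt k$. We have not optimized the constants, so Theorem~\ref{main} is numerically stronger than (c) only for large $k$. The same construction gives an explicit family with ratio $O(n^{-1/4})$. A non-random family with vanishing ratio was asked for in \cite{HSHT23}, and we have not found one in the literature.

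Theorem~\ref{main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} has some closing remarks. Our main tools are random packings, a semidefinite relaxation, and a decomposition of four-point correlations (Lemma~\ref{decomp}).

\section{Generic Bound}\label{sec:generic}

We say that a number $e$ is {\em achievable} if one can sample, in polynomial time, a random $M\in\cM$ with $\E H(M)\ge e$. In particular, $\gs(H)\ge e$ in this case. In algorithmic statements we treat matrix diagonalization and the sampling of Bernoulli and normal variables as exact operations.

The idea of the next bound is to satisfy a family of disjoint terms and to randomize each of them independently, so that most other terms average to zero. The state used for a fixed family is taken from \cite{HPT23}. The same device gives lower bounds for weighted cuts in \cite{GY23}. We choose the family at random and allow a term to be a union of chosen terms, paying for this event in the bound.

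For $R\in\cE$, let $\mathcal P(R)$ be the set of partitions of $R$ into at least two members of $\cE$.

\begin{theorem}\label{generic}
Let $p_S\in[0,1]$ for $S\in\cE$, and for $R\in\cE$ put
\[
b_R=p_R\Bigl(1-\sum_{S\ne R,\ S\cap R\neq\emptyset}p_S\Bigr)-\sum_{\pi\in\mathcal P(R)}\ \prod_{S\in\pi}p_S .
\]
Then $\sum_{R\in\cE}b_R|h_R|$ is achievable.
\end{theorem}
\begin{proof}
Mark each $S\in\cE$ independently with probability $p_S$. Call $S$ {\em kept} if it is marked and is disjoint from all other marked terms. For each kept $S=\{s_1<\dots<s_{2t}\}$, independently, choose signs $\xi_1,\dots,\xi_t$ uniformly subject to $\xi_1\cdots\xi_t=\sgn h_S$. Put $M_{s_{2j-1},s_{2j}}=-M_{s_{2j},s_{2j-1}}=\xi_j$ for $j\in[t]$, and let all other entries of $M$ be zero. Every row and column of $M$ has at most one non-zero entry, so $M\in\cM$.

Condition on the family of kept terms and let $R\in\cE$. If $R$ is kept, then $\Pf(M_R)=\sgn h_R$. Suppose that $R$ is not a union of kept terms. If $R$ is not a union of the pairs $\{s_{2j-1},s_{2j}\}$, then $M_R$ has a zero row and $\Pf(M_R)=0$. Otherwise $\Pf(M_R)$ is, up to a fixed sign, the product of the signs of the pairs in $R$. From some kept term, $R$ contains at least one pair but not all of them, so this product has mean zero.

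In the remaining case $R$ is a union of at least two kept terms, and we use $|\Pf(M_R)|\le1$. By the union bound, this case has probability at most $\sum_{\pi\in\mathcal P(R)}\prod_{S\in\pi}p_S$, while the probability that $R$ is kept is at least the first summand of $b_R$. Hence $\E[h_R\Pf(M_R)]\ge b_R|h_R|$.
\end{proof}

\begin{corollary}\label{fractional}
Let $H$ be $4$-local. Suppose that the terms $S$ of size $4$ are given numbers $y_S\ge0$ with $\sum_{S\ni i}y_S\le1$ for every $i\in[N]$. Then $\frac1{16}\sum_{|S|=4}y_S|h_S|$ is achievable.
\end{corollary}
\begin{proof}
Take $p_S=y_S/8$ if $|S|=4$ and $p_S=0$ if $|S|=2$. All products over partitions vanish, and $b_R\ge p_R(1-4/8)$ for every $R$.
\end{proof}

\section{A New Bound for Arbitrary Locality}\label{sec:local}

If all terms have the same size $q$, then $w(H)/(qk+1)$ is achievable \cite{HPT23}. When the sizes differ, a term may be a union of other terms, and the argument of \cite{HPT23} loses a further factor $k$ in excluding this. The next theorem removes that loss.

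\begin{theorem}\label{mixed}
If $H$ is $q$-local and $k$-sparse, then $\dfrac{w(H)}{4(q+2)k}$ is achievable.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{generic} with all $p_S$ equal to $p=1/(2(q+2)k)$. A term $R$ meets at most $qk$ other terms. It has at most $k^{j-1}$ partitions into $j$ terms. Indeed, we may list the parts by always taking the one containing the least uncovered element. There are at most $k$ choices each time, and the last part is determined by the others. As $kp\le1/2$,
\[
b_R\ge p(1-qkp)-p\sum_{j\ge2}(kp)^{j-1}\ge p\bigl(1-(q+2)kp\bigr)=\frac p2 .\qedhere
\]
\end{proof}

Since $\lmax(H)\le w(H)$, the Gaussian ratio is at least $1/(8qk)$. This answers the question in \cite[Section~2]{HPT23}.

The order $w(H)/k$ in Theorem~\ref{mixed} is best possible. As observed in \cite{HPT23}, the $k$-sparse Hamiltonian $H=\ii(c_1+\dots+c_k)(c_{k+1}+\dots+c_{2k})$ has $w(H)=k^2$ and $\lmax(H)=k$. Its Gaussian ratio is $1$, however, so this example does not decide whether the ratio $1/k$ can be improved.

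\section{Sparse Two-Body Hamiltonians}\label{sec:two}

Define $\alpha_q(k)$ to be the infimum of $\gs(H)/\lmax(H)$ over all $q$-local $k$-sparse Hamiltonians, on any number of modes. The following theorem, whose proof is deferred to Section~\ref{sec:proof}, is our main result.

\begin{theorem}\label{main}
If $H$ is $4$-local and $k$-sparse, then $\dfrac{\lmax(H)}{16000\sqrt k}$ is achievable.
\end{theorem}

We now show that the order $1/\sqrt k$ is optimal. Let $r$ and $k$ be positive integers with $6r\le k$. Take distinct indices $s_j$ for $j\in[r]$ and $a_x,b_x,d_x$ for $x\in\mathbb Z_k$, together with one unused index if $r+3k$ is odd. For signs $\varepsilon=(\varepsilon_{j,x})$ define
\[
S(j,x)=\{s_j,\,a_x,\,b_{x+j},\,d_{x+2j}\},\qquad
H_\varepsilon=\sum_{j=1}^r\sum_{x\in\mathbb Z_k}\varepsilon_{j,x}\,C_{S(j,x)} .
\]
This Hamiltonian is $k$-sparse. Since $2r<k$, any two elements of $S(j,x)$ determine $j$ and $x$. Thus two terms share at most one index.

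A {\em packing} is a family of pairwise disjoint terms $S(1,x_1),\dots,S(r,x_r)$. The corresponding operators commute, and their product is $\pm C_U$, where $U$ is the union of the packing. Define the real numbers $\varphi_U$ and $\Phi(\varepsilon)$ by
\[
\sum_{\text{packings}}\ \prod_{j=1}^r\varepsilon_{j,x_j}C_{S(j,x_j)}=\sum_{|U|=4r}\varphi_UC_U,\qquad \Phi(\varepsilon)=\sum_U\varphi_U^2 .
\]

\begin{lemma}\label{construction}
If $\Phi(\varepsilon)\ge(k/2)^r$, then $\gs(H_\varepsilon)/\lmax(H_\varepsilon)\le \mathrm e\sqrt{3/r}$.
\end{lemma}
\begin{proof}
Let $M\in\cM$. The Pfaffian of $M_{S(j,x)}$ is a signed sum of three products $M_{s_j,u}M_{v,v'}$, where $\{u,v,v'\}=\{a_x,b_{x+j},d_{x+2j}\}$. Among all $3rk$ such products, no pair of indices occurs twice. Every row of $M$ has Euclidean length at most $1$. So the squares of the first factors sum to at most $r$, and the squares of the second factors sum to at most $3k/2$. By the Cauchy--Schwarz inequality, $\gs(H_\varepsilon)\le\sqrt{3rk/2}$.

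The monomials $C_U$ are orthonormal for the normalized trace. In the expansion of $H_\varepsilon^r$, a monomial with $|U|=4r$ arises only from packings, each taken in all $r!$ orders. Its coefficient is therefore $r!\,\varphi_U$, and
\[
\|H_\varepsilon\|^{2r}\ge2^{-n}\Tr H_\varepsilon^{2r}\ge(r!)^2\,\Phi(\varepsilon)\ge(r/\mathrm e)^{2r}(k/2)^r .
\]
The unitary $c_{s_1}\cdots c_{s_r}$ anticommutes with every $C_{S(j,x)}$, so the spectrum of $H_\varepsilon$ is symmetric about zero. Hence $\lmax(H_\varepsilon)=\|H_\varepsilon\|\ge(r/\mathrm e)\sqrt{k/2}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{upper}
For every $k\ge1$ we have $\alpha_4(k)\le17/\sqrt k$.
\end{theorem}
\begin{proof}
As $\alpha_4(k)\le1$, we may assume that $k\ge6$. Let $r=\lfloor k/6\rfloor\ge k/12$ and choose the signs independently and uniformly. The products of signs belonging to different packings are uncorrelated, so $\E\Phi(\varepsilon)$ is the number of packings. If $x_1,\dots,x_r$ are chosen in turn, each earlier term excludes at most three values of $x_j$. There are thus at least $(k-3r)^r\ge(k/2)^r$ packings. For some $\varepsilon$, Lemma~\ref{construction} bounds the ratio by $6\mathrm e/\sqrt k<17/\sqrt k$.
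\end{proof}

Theorems~\ref{main} and~\ref{upper} together determine the order of $\alpha_4(k)$.

\begin{corollary}\label{order}
$\dfrac1{16000\sqrt k}\le\alpha_4(k)\le\dfrac{17}{\sqrt k}$ for every $k\ge1$.
\end{corollary}

For smaller $r$ no choice of signs is needed. This gives the non-random family asked for in \cite[Section~3]{HSHT23}.

\begin{theorem}\label{explicit}
Let $k=8r^2$ and let all $\varepsilon_{j,x}$ be equal to $1$. Then $H_\varepsilon$ acts on $n=\Theta(r^2)$ modes and has Gaussian ratio at most $5/\sqrt r=O(n^{-1/4})$.
\end{theorem}
\begin{proof}
Choose $x_1,\dots,x_r\in\mathbb Z_k$ at pairwise cyclic distance greater than $2r$. At each step at most $(r-1)(4r+1)\le k/2$ values are excluded, so there are at least $(k/2)^r$ choices. Each choice gives a packing. Let $U$ be its union, and suppose that $S(j,x)\subseteq U$. Then $x=x_i$ and $x+j=x_{i'}+i'$ for some $i,i'\in[r]$. The distance condition forces $i=i'$, and so $j=i$. Thus no other packing has union $U$, and $\varphi_U=\pm1$. It follows that $\Phi(\varepsilon)\ge(k/2)^r$, and Lemma~\ref{construction} applies.
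\end{proof}

For $q\ge6$, Theorems~\ref{mixed} and~\ref{upper} give $1/(8qk)\le\alpha_q(k)\le17/\sqrt k$. We do not know the correct exponent.

\begin{openProblem}\label{open}
Is $\alpha_q(k)=\Theta(1/\sqrt k)$ for every fixed even $q\ge6$?
\end{openProblem}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We begin with some notation and three lemmas.

Let $\cA$ be the space of real antisymmetric $N\times N$ matrices, with inner product $\langle X,Y\rangle=\sum_{i<j}X_{ij}Y_{ij}$. Euclidean norms in $\R^N$ and in $\cA$ are denoted by $|\cdot|$, and $\|\cdot\|$ always denotes the operator norm. Note that $X^\top X=XX^\top$ for $X\in\cA$.

A {\em $t$-form} is a real array with $t$ indices in $[N]$ that changes sign when two indices are exchanged. A $3$-form $z$ has slices $z_j=(z_{juv})_{u,v}\in\cA$, and we put
\[
|z|^2=\sum_j|z_j|^2=\frac12\sum_{j,u,v}z_{juv}^2=3\sum_{j<u<v}z_{juv}^2 .
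\]
For $X\in\cA$ and $y\in\R^N$, define a vector $z\cdot X$ and a $3$-form $y\wedge X$ by
\[
(z\cdot X)_j=\langle z_j,X\rangle,\qquad (y\wedge X)_{juv}=y_jX_{uv}+y_uX_{vj}+y_vX_{ju}.
\]
Expanding the definitions gives, for $X,Y\in\cA$,
\begin{equation}\label{eq:wedge}
y^\top(z\cdot X)=\sum_{j<u<v}z_{juv}\,(y\wedge X)_{juv},\qquad
(y\wedge X)\cdot Y=\langle X,Y\rangle\,y+XYy .
\end{equation}

For a $4$-form $T$ and $S=\{i<j<u<v\}$ we write $T_S=T_{ijuv}$. For $x\in\R^N$, let $T[x]$ be the $3$-form with entries $\sum_ix_iT_{ijuv}$. Let $G_T$ be the symmetric linear operator on $\cA$ given by
\[
(G_TX)_{ij}=X_{ij}+\sum_{u<v}T_{ijuv}X_{uv}.
\]
Finally, for $X\in\cA$ let $P(X)$ be the $4$-form with entries $X_{ij}X_{uv}+X_{iu}X_{vj}+X_{iv}X_{ju}$. Then
\begin{equation}\label{eq:P}
P(X)_S=\Pf(X_S),\qquad P(X)[x]=(X^\top x)\wedge X .
\end{equation}

We call a $4$-form $T$ {\em admissible} if $G_T$ is positive semidefinite and
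\begin{equation}\label{eq:cubic}
\Bigl(\sum_{j<u<v}T[x]_{juv}\,z_{juv}\Bigr)^2\le|x|^2\sum_j\langle z_j,G_Tz_j\rangle
\end{equation}
for all $x\in\R^N$ and all $3$-forms $z$. The first lemma shows that the correlations of every state are admissible. It uses the fact that the terms of degree six cancel in the square of a Hermitian cubic operator. This cancellation is well known. It underlies representability conditions going back to Erdahl \cite{Erdahl78}, and it is exploited in \cite{Christiansen24,HO22}.

\begin{lemma}\label{relax}
Let $H$ be $4$-local. In polynomial time one can find $\Gamma\in\cM$ and an admissible $T$ such that
\[
\sum_{S\in\cE,\,|S|=2}h_S\Pf(\Gamma_S)+\sum_{S\in\cE,\,|S|=4}h_ST_S\ \ge\ 0.99\,\lmax(H).
\]
\end{lemma}
\begin{proof}
Let $\psi$ be a unit eigenvector for $\lmax(H)$ and write $\omega(O)=\psi^*O\psi$. For distinct indices put $\Gamma_{ij}=\omega(\ii c_ic_j)$ and $T_{ijuv}=\omega\bigl((\ii c_ic_j)(\ii c_uc_v)\bigr)$. Let entries with a repeated index be zero. For this pair the sum in the lemma equals $\lmax(H)$. We check that the pair satisfies the constraints.

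Put $c(x)=\sum_ix_ic_i$, so that $c(x)^2=|x|^2I$. For orthonormal $x,y$ we have $|x^\top\Gamma y|=|\omega(c(x)c(y))|\le1$. Since $\Gamma y$ is orthogonal to $y$, this gives $\Gamma\in\cM$.

For $X\in\cA$ put $Q(X)=\sum_{i<j}X_{ij}\,\ii c_ic_j$. Two quadratic monomials sharing exactly one index anticommute. Hence $\langle X,G_TX\rangle=\omega(Q(X)^2)\ge0$.

For a $3$-form $z$, consider the Hermitian operator $Z=\sum_{j<u<v}z_{juv}\,\ii c_jc_uc_v$. Two distinct cubic monomials anticommute unless they share exactly one index $j$. In that case
\[
(\ii c_jc_uc_v)(\ii c_jc_{u'}c_{v'})=(\ii c_uc_v)(\ii c_{u'}c_{v'}).
\]
It follows that $Z^2=\sum_jQ(z_j)^2-2\sum_{j<u<v}z_{juv}^2I$, and so $\omega(Z^2)\le\sum_j\langle z_j,G_Tz_j\rangle$. Also, $c_i$ commutes with the cubic monomials containing it and anticommutes with the others. Therefore
\[
\sum_{j<u<v}T[x]_{juv}\,z_{juv}=\frac{\ii}{2}\,\omega\bigl(c(x)Z-Zc(x)\bigr).
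\]
By the Cauchy--Schwarz inequality, the right-hand side has absolute value at most $|x|\,\omega(Z^2)^{1/2}$. This proves \eqref{eq:cubic}.

When $G_T$ is positive semidefinite, \eqref{eq:cubic} is equivalent to the non-negativity of the quadratic form
\[
(x,z)\mapsto|x|^2+2\sum_{j<u<v}T[x]_{juv}\,z_{juv}+\sum_j\langle z_j,G_Tz_j\rangle ,
\]
whose coefficients are affine in $T$. So maximizing the sum in the lemma is a semidefinite program of polynomial size. All entries of a feasible pair lie in $[-1,1]$, and the feasible set contains a ball of inverse polynomial radius about $(0,0)$. Moreover, $\lmax(H)\ge w(H)/(24N^3)$ by Theorem~\ref{mixed}, since $H$ is $N^3$-sparse. A feasible pair within $0.01\lmax(H)$ of the optimum can thus be found in polynomial time \cite{GLS88}.
\end{proof}

The next lemma is the central step. Neither of its constants depends on $N$.

\begin{lemma}\label{decomp}
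Given an admissible $T$, one can find in polynomial time $U_1,\dots,U_t\in\cA$, where $t\ge0$, and a $4$-form $K$ such that
\[
T=\sum_{a=1}^tP(U_a)+K,\qquad \Bigl\|\sum_{a=1}^tU_a^\top U_a\Bigr\|\le25,\qquad
\sum_{S\ni i}K_S^2\le50^2\quad\text{for all }i\in[N].
\]
\end{lemma}
\begin{proof}
Let $E_1,E_2,\dots$ be an orthonormal eigenbasis of $G_T$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots\ge0$. Put $U_a=\sqrt{\lambda_a}\,E_a$, so that $\langle X,G_TX\rangle=\sum_a\langle X,U_a\rangle^2$. Let $t$ be the number of eigenvalues greater than $32$, and put $K=T-\sum_{a\le t}P(U_a)$. For $s\ge0$ write
\[
\mu_s=\Bigl\|\sum_{a\le s}U_a^\top U_a\Bigr\| .
\]
We prove five claims.

\medskip
{\bf Claim A:} {\em $\|U_a\|\le1$ for every $a$. Consequently $\mu_s\le\mu_{s-1}+1$.}

\smallskip
{\em Proof of Claim A:} Let $x,y$ be orthonormal and let $X=xy^\top-yx^\top$. Then $|X|=1$ and $\langle X,U_a\rangle=x^\top U_ay$. By antisymmetry, $\sum T_{ijuv}x_iy_jx_uy_v=0$, so $\langle X,G_TX\rangle=1$. Hence $|x^\top U_ay|\le1$. Since $U_ay$ is orthogonal to $y$, the claim follows.

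\medskip
{\bf Claim B:} {\em For all vectors $y_a\in\R^N$ we have $\bigl|\sum_ay_a\wedge U_a\bigr|\le3\bigl(\sum_a\lambda_a|y_a|^2\bigr)^{1/2}$.}

\smallskip
{\em Proof of Claim B:} Put $f_{juv}=\sum_a(y_a)_j(U_a)_{uv}$. The $U_a$ are pairwise orthogonal, so $\frac12\sum_{j,u,v}f_{juv}^2=\sum_a\lambda_a|y_a|^2$. The $3$-form $\sum_ay_a\wedge U_a$ is the sum of the three cyclic shifts of $f$, and we apply the triangle inequality.

\medskip
{\bf Claim C:} {\em For every unit vector $x$ there are vectors $y_a$ with $\sum_a|y_a|^2\le1$ and $T[x]=\sum_ay_a\wedge U_a$.}

\smallskip
{\em Proof of Claim C:} The right-hand side of \eqref{eq:cubic} equals $\sum_a|z\cdot U_a|^2$. So
\[
(z\cdot U_a)_a\ \longmapsto\ \sum_{j<u<v}T[x]_{juv}\,z_{juv}
\]
is a well-defined linear functional of norm at most $1$ on a subspace of a Euclidean space. It is therefore equal to $\sum_ay_a^\top(z\cdot U_a)$ for some vectors $y_a$ with $\sum_a|y_a|^2\le1$. As $z$ is arbitrary, the first identity in \eqref{eq:wedge} gives the claim.

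\medskip
By \eqref{eq:P}, the Gaussian part $\sum_{a\le t}P(U_a)$ has a representation of the same kind, with $U_a^\top x$ in place of $y_a$. We next show that these vectors are close when $\lambda_a$ is large.

\medskip
{\bf Claim D:} {\em Suppose that $\ell>0$, that $\lambda_a\ge\ell$ for $a\le s$, and that $\lambda_a\le\ell$ for $a>s$. Let $x$ and $y_a$ be as in Claim C, and put $\delta_a=U_a^\top x-y_a$ and $\eta=\sum_{a>s}y_a\wedge U_a$. Then $|\eta|\le3\sqrt\ell$ and}
\begin{equation}\label{eq:close}
\Bigl(\sum_{b\le s}\lambda_b|\delta_b|^2\Bigr)^{1/2}\le\frac{\sqrt{\mu_s}+\mu_s}{\sqrt\ell}+3\sqrt\ell .
\end{equation}

\smallskip
{\em Proof of Claim D:} The bound on $\eta$ follows from Claim B. Let $b\le s$. By the definition of $G_T$,
\[
T[x]\cdot E_b=(\lambda_b-1)E_b^\top x .
\]
On the other hand, $T[x]=\sum_{a\le s}y_a\wedge U_a+\eta$, and the second identity in \eqref{eq:wedge} gives
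\[
T[x]\cdot E_b=\sqrt{\lambda_b}\,y_b+\sum_{a\le s}U_aE_by_a+\eta\cdot E_b .
\]
Comparing the two expressions, we obtain
\begin{equation}\label{eq:three}
\sqrt{\lambda_b}\,\delta_b=E_b^\top x+\sum_{a\le s}U_aE_by_a+\eta\cdot E_b .
\end{equation}
We bound the three summands separately. Since $\lambda_b\ge\ell$ for $b\le s$, we have $\|\sum_{b\le s}E_b^\top E_b\|\le\mu_s/\ell$. Thus
\[
\sum_{b\le s}|E_b^\top x|^2\le\mu_s/\ell .
\]
The block row $(U_1\ \cdots\ U_s)$ has operator norm $\sqrt{\mu_s}$, so
\[
\sum_{b\le s}\Bigl|\sum_{a\le s}U_aE_by_a\Bigr|^2\le\mu_s\sum_{a\le s}\sum_{b\le s}|E_by_a|^2\le\mu_s^2/\ell .
\]
Bessel's inequality, applied to each slice of $\eta$, gives $\sum_{b\le s}|\eta\cdot E_b|^2\le|\eta|^2\le9\ell$. Now \eqref{eq:close} follows from \eqref{eq:three} and the triangle inequality.

\medskip
{\bf Claim E:} {\em $\mu_t\le25$.}

\smallskip
{\em Proof of Claim E:} Suppose not, and let $s\le t$ be least with $\mu_s>25$. By Claim A, $\mu_s\le26$. Take a unit vector $x$ with $\sum_{b\le s}|U_b^\top x|^2=\mu_s$, and apply Claim D with $\ell=\lambda_s>32$. Then
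\[
5<\sqrt{\mu_s}\le\Bigl(\sum_{b\le s}|y_b|^2\Bigr)^{1/2}+\Bigl(\sum_{b\le s}|\delta_b|^2\Bigr)^{1/2}
\le1+\frac{\sqrt{\mu_s}+\mu_s}{\ell}+3\le4+\frac{\sqrt{26}+26}{32}<5,
\]
a contradiction.

\medskip
It remains to bound $K$. Let $x$ be the $i$th standard basis vector, and apply Claim D with $s=t$ and $\ell=32$. By \eqref{eq:P} and Claim C,
\[
K[x]=\eta-\sum_{a\le t}\delta_a\wedge U_a .
\]
Claims B, D and E now give
\[
|K[x]|\le3\sqrt{32}+3\Bigl(\frac{30}{\sqrt{32}}+3\sqrt{32}\Bigr)<84 .
\]
Hence $\sum_{S\ni i}K_S^2=\frac13|K[x]|^2<50^2$.
\end{proof}

The last lemma realizes the first part of this decomposition by a random Gaussian state, up to scaling and a small error. Random projection followed by truncation is a standard rounding method, see \cite{BGKT19,CW04}. The estimate of the sum over pairings is as in Buchholz's proof of the operator Khintchine inequality \cite{Buchholz01}. We need only a sixth moment, so no logarithmic factor appears.

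\begin{lemma}\label{round}
Let $U_1,\dots,U_t\in\cA$ satisfy $\|\sum_aU_a^\top U_a\|\le25$, and let $\theta>0$. One can sample in polynomial time a random $M\in\cM$ such that $\E M=0$ and, for every $S$ of size $4$,
\[
\Bigl|\E\Pf(M_S)-\frac{4\theta}{25}\sum_aP(U_a)_S\Bigr|\le96\,\theta^2 .
\]
\end{lemma}
\begin{proof}
Put $V_a=U_a/5$ and $A=\sum_ag_aV_a$, where the $g_a$ are independent standard normal variables. Then $\E\Pf(A_S)=\frac1{25}\sum_aP(U_a)_S$, and $\E|Ax|^2\le1$ for every unit vector $x$.

We show that $\E|A^3x|^2\le15$. The matrix $\E A^6$ is a sum over the $15$ pairings of six positions. A pairing contributes $\sum V_{a_1}\cdots V_{a_6}$, summed over all indices that agree on paired positions. The maps
\[
v\mapsto(V_av)_a\qquad\text{and}\qquad(v_a)_a\mapsto\sum_aV_av_a
\]
both have norm at most $1$. Read the product from right to left. At the first position of a pair apply the first map, creating a new tensor factor $\R^t$. At the second position of that pair apply the second map, removing this factor. In each step act as the identity on the other factors $\R^t$. This writes the contribution of the pairing as a product of six maps of norm at most $1$. Hence $\E|A^3x|^2\le\|\E A^6\|\le15$.

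Now define
\[
B=(I+\theta A^\top A)^{-1}A,\qquad M=2\sqrt\theta\,B .
\]
Since $A^\top A=-A^2$ commutes with $A$, the matrix $M$ is antisymmetric. Its singular values are $2\sqrt\theta\sigma/(1+\theta\sigma^2)\le1$, where $\sigma$ runs over the singular values of $A$. So $M\in\cM$. As $M$ is an odd function of $A$, we have $\E M=0$.

For every $x$ we have $|Bx|\le|Ax|$ and $|(A-B)x|\le\theta|A^3x|$. Taking standard basis vectors for $x$, we get
\[
\E A_{ij}^2\le1,\qquad\E B_{ij}^2\le1,\qquad\E(A_{ij}-B_{ij})^2\le15\,\theta^2 .
\]
By the Cauchy--Schwarz inequality, $\E|A_{ij}A_{uv}-B_{ij}B_{uv}|\le2\sqrt{15}\,\theta<8\theta$. Thus $\E|\Pf(A_S)-\Pf(B_S)|\le24\theta$. The lemma follows since $\Pf(M_S)=4\theta\Pf(B_S)$.
\end{proof}

We are ready to prove the main theorem, which we restate.

\medskip
\noindent{\bf Theorem~\ref{main}.} {\em If $H$ is $4$-local and $k$-sparse, then $\lmax(H)/(16000\sqrt k)$ is achievable.}

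\begin{proof}
Take $\Gamma$ and $T$ from Lemma~\ref{relax}, and write $T=\sum_aP(U_a)+K$ as in Lemma~\ref{decomp}. With all sums over $S$ restricted to $\cE$, put
\[
F_1=\sum_{|S|=2}h_S\Pf(\Gamma_S),\qquad F_2=\sum_{|S|=4}h_S\sum_aP(U_a)_S,\qquad F_3=\sum_{|S|=4}h_SK_S .
\]
Then $F_1+F_2+F_3\ge0.99\lmax(H)$. We claim that the following four numbers are achievable:
\[
e_0=\frac{w(H)}{24k},\quad
e_1=\frac{F_1}{\sqrt k}-\frac{w(H)}k,\quad
e_2=\frac{4F_2}{25\sqrt k}-\frac{96\,w(H)}k,\quad
e_3=\frac{F_3}{800\sqrt k}.
\]

For $e_0$ this is Theorem~\ref{mixed} with $q=4$. For $e_1$ take $M=\Gamma/\sqrt k$, and note that $|\Pf(\Gamma_S)|\le1$ for every $S$ of size $4$. For $e_2$ apply Lemma~\ref{round} with $\theta=1/\sqrt k$.

For $e_3$ put $y_S=|K_S|/(50\sqrt k)$ for the terms $S$ of size $4$. Each index $i$ lies in at most $k$ terms, so the Cauchy--Schwarz inequality and Lemma~\ref{decomp} give $\sum_{S\ni i}y_S\le1$. Corollary~\ref{fractional} shows that $\sum_S|h_SK_S|/(800\sqrt k)$ is achievable, and this number is at least $e_3$.

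In the following combination the terms containing $w(H)$ cancel, because $14424/24=601=1+\frac{25}4\cdot96$:
\[
14424\,e_0+e_1+\frac{25}4\,e_2+800\,e_3=\frac{F_1+F_2+F_3}{\sqrt k}.
\]
The four coefficients sum to less than $15232$. Therefore
\[
\max\{e_0,e_1,e_2,e_3\}\ge\frac{0.99\,\lmax(H)}{15232\sqrt k}\ge\frac{\lmax(H)}{16000\sqrt k}.
\]
The algorithm samples the four matrices and returns the one with the largest value of $H(M)$.
\end{proof}

Since $H(M)\le\lmax(H)$ always holds, one run attains half of the stated value with probability at least $1/(32000\sqrt k)$. So $O(\sqrt k\log(1/\delta))$ independent roundings attain it with probability at least $1-\delta$.

\section{Conclusion}\label{sec:concl}

We have shown that the worst Gaussian ratio of a $k$-sparse two-body Hamiltonian is $\Theta(1/\sqrt k)$, and that this order is attained in randomized polynomial time. This improves both earlier bounds $\Omega(1/k)$ and $\Omega(1/n)$ whenever $k\to\infty$ and $k=o(n^2)$. For terms of size at most $q$ we obtained the ratio $1/(8qk)$, and Open Problem~\ref{open} asks for the correct exponent of $k$ when $q\ge6$. It would also be useful to narrow the gap between the constants in Corollary~\ref{order}, and to find explicit signs for the Hamiltonian in Theorem~\ref{upper}.

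\end{document}
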